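\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FCP}{\mathrm{FCP}}
\newcommand{\FCR}{\mathrm{FCR}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\sel}{\mathcal{S}}

\title{Post-selection inference with an adaptive multiplicity correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an analyst holds e-value based confidence intervals (e-CIs) for $K$ parameters and reports a data-dependent subset $S$ of them. The e-BY procedure of Xu, Wang and Ramdas keeps the false coverage rate (FCR) below $\delta$, for any dependence and any selection rule, by using the error level $\delta|S|/K$. We show that, under the same assumptions, $K$ can be replaced by a data-driven bound on the rank of the parameter, times a factor of order $\log K$. When the selected parameters stand apart from the rest, the error level becomes of order $\delta/\log K$. The best possible level in that situation is $(1+o(1))\log(1/(1-\delta))/\log K$. For two-sided Chernoff and normal mixture e-CIs, our intervals are never wider than those of e-BY, while the gain in error level is unbounded in $K$.

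We then ask whether a single procedure can be nearly optimal on every data set. For sub-Gaussian estimates we give an explicit procedure, valid under any selection, whose intervals are contained in most of the intervals of every symmetric method designed for a known rule that selects extreme estimates, once the FCR level of that method is divided by a factor of order $\log K\,\log\log K/\log\log\log K$. We prove that this order is exactly optimal.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A correction for selection has to protect against the candidates that might have been reported in place of the chosen ones. The usual corrections count every candidate, including those that the data show to be far out of contention.

Take a scientist who screens a million compounds and finds ten whose measured effects are far above all others. She did not decide beforehand how many to report, or by what criterion. At FCR level $0.05$, the e-BY procedure gives her ten intervals with error level $5\times10^{-7}$. She would receive the same level if the ten had barely edged out the rest. We study how much of this correction is really needed.

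We use the setup of \citet{XWR}. Data are drawn from an unknown law with parameters $\bth^*=(\theta_1^*,\dots,\theta_K^*)\in\boldsymbol\Theta=\Theta_1\times\dots\times\Theta_K$, where $K\ge2$. The scientist selects a set $S\subseteq[K]$ in an arbitrary way, and reports a set $\Phi_i\subseteq\Theta_i$ for each $i\in S$. Following \citet{BY}, the errors are measured by
\[
\FCP=\frac{\sum_{i\in S}\ind{\theta_i^*\notin\Phi_i}}{|S|\vee1},\qquad \FCR=\E[\FCP].
\]
Throughout, $\delta\in(0,1)$ is the target FCR and $\ell_K=\sum_{r=1}^K1/r$. A reported subset of $\R$ can always be replaced by its convex hull without increasing the FCP.

\paragraph{E-confidence intervals and e-BY.}
For each $i$ and $\theta\in\Theta_i$ we have a statistic $E_i(\theta)\in[0,\infty]$, which is an e-value at the true parameter: $\E[E_i(\theta_i^*)]\le1$. The associated e-CI is
\[
C_i(\alpha)=\{\theta\in\Theta_i:E_i(\theta)<1/\alpha\}.
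\]
The main theorem of \citet{XWR} states that the \emph{e-BY procedure}, $\Phi_i=C_i(\delta|S|/K)$, has $\FCR\le\delta$ for every dependence structure and every selection rule. They also prove that it is admissible. Its known refinements multiply the level $\delta|S|/K$ by a fixed weight, by a weight obtained from additional data \citep{IWR}, or by the reciprocal of an independent uniform variable \citep{XR}.

\paragraph{Our contributions.}
We let the weights depend on the unknown vector $\bth^*$, and estimate them from the same e-values that produce the intervals. This has three consequences.
\begin{enumerate}
\item[C1.] \emph{The factor $K$ can be replaced by an estimated rank.} Estimating the weights costs nothing in FCR (Theorem~\ref{thm:adaptive}). With weights based on ranks we obtain an explicit family of procedures which contains e-BY (Theorem~\ref{thm:rank}). When the e-values have a known positive lower bound, a member of this family improves e-BY uniformly (Corollary~\ref{cor:floor}). Table~\ref{tab} summarizes the levels.
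\item[C2.] \emph{The remaining costs are necessary.} The logarithm in Table~\ref{tab} cannot be removed, and we find its exact asymptotic constant (Theorem~\ref{thm:sharp}). For unrestricted e-values, some loss in the worst case is also unavoidable (Corollary~\ref{cor:rigid}).
\item[C3.] \emph{One procedure is nearly optimal on every data set.} For sub-Gaussian estimates, the right multiplicity at a candidate value $y$ is the number of estimates close to $y$. This correction is sufficient (Theorem~\ref{thm:local}), and it is necessary even when the selection rule is known (Theorem~\ref{thm:envelope}). The factor lost between these two statements has the smallest possible order (Theorem~\ref{thm:order}).
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
\textbf{Procedure}&\textbf{E-values}&\textbf{Any $S$}&\textbf{Separated $S$}\\
\hline
e-BY&arbitrary&$\delta|S|/K$&$\delta|S|/K$\\
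\hline
Rank e-BY&arbitrary&$(1-\epsilon)\delta|S|/K$&$\epsilon\delta/\ell_K$\\
\hline
Rank e-BY, rescaled&at least $\mu>0$&$\delta|S|/K$&$\mu(1-\delta)\delta/\ell_K$\\
\hline
\end{tabular}
\caption{Lower bounds on the error level of the reported intervals; a larger level means a shorter interval. All three procedures have $\FCR\le\delta$ under any dependence and any selection. The user chooses $\epsilon\in(0,1]$. Separation is a property of the observed intervals (Definition~\ref{def:sep}), and is not needed for validity.}
\label{tab}
\end{table}

\paragraph{Related work.}
Inverting tests whose weights depend on the hypothesized parameter is an established route to simultaneous intervals; see \citet{BS}. The closest work to ours is the zoom correction of \citet{ZFzoom}, which concentrates the error budget on the leading coordinates of $\bth$ and projects the resulting confidence region; see also \citet{ZFlocal}. It adapts to the number of competitive candidates and allows arbitrary dependence. It is tuned to a fixed number $k$ of winners and gives simultaneous coverage, so its union bound version assigns $k$ clear winners a level of about $\delta/k$ each. That is better than our level when $k$ is small and known. By controlling the FCR we obtain the level $\delta/\ell_K$ for all $k$ at once. Asymmetric intervals for the top $k$ of independent estimates appear in \citet{FCW} and \citet{BHS}.

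In multiple testing, the e-closure principle of \citet{Xclosure} bounds the loss by an e-value attached to each possible truth, and our validity proofs use this idea. \citet{SW} show that weighted means of e-values then yield a complete class for false discovery rate control. Section~\ref{sec:adm} adapts that line of argument to intervals.

\paragraph{Outline.}
Section~\ref{sec:adaptive} introduces the procedure and compares it with e-BY. Sections~\ref{sec:sharp} and~\ref{sec:adm} give the limits on further improvement for general e-CIs. Section~\ref{sec:local} treats optimality on every data set. The longer proofs are in Appendix~\ref{sec:proofs}.

\section{The adaptive e-BY procedure}\label{sec:adaptive}

A \emph{weight function} is a map $\lambda:\boldsymbol\Theta\to[0,1]^K$, chosen before seeing the data, with $\sum_j\lambda_j(\bth)\le1$ for every $\bth$. With the convention $0\cdot\infty=0$, write
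\[
E^\lambda(\bth)=\sum_{j=1}^K\lambda_j(\bth)E_j(\theta_j).
\]

\begin{definition}
The \emph{adaptive e-BY procedure} at level $\delta$ reports, for $i\in S$,
\[
\Phi_i^\lambda=\bigl\{\theta_i:\ \bth\in\boldsymbol\Theta,\ \ \delta E^\lambda(\bth)<1,\ \ \delta|S|\,\lambda_i(\bth)E_i(\theta_i)<1\bigr\}.
\]
\end{definition}

Thus each candidate value receives its least favorable weight over the confidence region $\{\bth:\delta E^\lambda(\bth)<1\}$. Optimizing over a confidence region usually consumes part of the error budget \citep{BB}. Here it does not, because one e-value pays for both steps.

\begin{theorem}\label{thm:adaptive}
For every weight function, the adaptive e-BY procedure satisfies $\FCP\le\delta E^\lambda(\bth^*)$ for all $S$ simultaneously. Hence $\FCR\le\delta$ under any dependence structure and any selection rule.
\end{theorem}

\begin{proof}
If $\delta E^\lambda(\bth^*)\ge1$, the bound holds because $\FCP\le1$. Otherwise, taking $\bth=\bth^*$ in the definition shows that every $i\in S$ with $\theta_i^*\notin\Phi_i^\lambda$ satisfies $1/|S|\le\delta\lambda_i(\bth^*)E_i(\theta_i^*)$. Summing over these $i$ gives the bound. The numbers $\lambda_j(\bth^*)$ are not random, so $\E[E^\lambda(\bth^*)]\le1$.
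\end{proof}

The bound is pointwise, so it holds in outer expectation if a projection fails to be measurable. It also gives $\E[\sup_\delta\FCP(\delta)/\delta]\le1$, which is the guarantee for data-dependent $\delta$ that \citet{XWR} prove for e-BY.

\subsection{Weights based on ranks}

Fix score functions $g_i:\Theta_i\to\R$ that describe which values are of most interest, such as $g_i(\theta)=\theta$ or $g_i(\theta)=|\theta|$. The selection is not required to follow the scores. Fix also $\nu_1\ge\dots\ge\nu_K>0$ with $\sum_r\nu_r\le1$. For $y\in\R$ let
\[
M_j(y)=\inf\{E_j(\theta):g_j(\theta)\ge y\},\qquad\inf\emptyset=\infty,
\]
and sort these numbers as $M_{(1)}(y)\le\dots\le M_{(K)}(y)$. Define
\begin{equation}\label{eq:R}
R(y)=\max\Bigl(\{1\}\cup\Bigl\{r\in[K]:\ \delta\sum_{k=1}^r\nu_kM_{(k)}(y)<1\Bigr\}\Bigr).
\end{equation}
This is an upper confidence bound on the number of parameters with score at least $y$. Given the $M_j(y)$, it is computed by one sort.

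\begin{definition}
The \emph{rank e-BY procedure} at level $\delta$ reports, for $i\in S$,
\[
\Phi_i=\bigl\{\theta\in\Theta_i:\ \theta\in C_i\bigl(\delta|S|\,\nu_{R(g_i(\theta))}\bigr)\bigr\}.
\]
\end{definition}

\begin{theorem}\label{thm:rank}
The rank e-BY procedure has $\FCR\le\delta$ under any dependence structure and any selection rule.
\end{theorem}

\begin{proof}
Given $\bth$, list the indices as $j_1,\dots,j_K$ in decreasing order of $g_j(\theta_j)$, breaking ties by index, and put $\lambda_{j_r}(\bth)=\nu_r$. By Theorem~\ref{thm:adaptive}, it is enough to show $\Phi_i^\lambda\subseteq\Phi_i$.

Let $\bth$ satisfy the two inequalities defining $\Phi_i^\lambda$. Write $i=j_r$ and $y=g_i(\theta_i)$. The coordinates $j_1,\dots,j_r$ have scores at least $y$. Since $\nu$ is nonincreasing, the rearrangement inequality gives
\[
\sum_{k=1}^r\nu_kM_{(k)}(y)\le\sum_{k=1}^r\nu_kM_{j_k}(y)\le E^\lambda(\bth)<1/\delta.
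\]
Hence $R(y)\ge r$, and $\delta|S|\nu_{R(y)}E_i(\theta_i)\le\delta|S|\lambda_i(\bth)E_i(\theta_i)<1$.
\end{proof}

The choice $\nu_r=1/K$ is exactly e-BY, so Theorem~\ref{thm:rank} contains the main theorem of \citet{XWR}.

\subsection{Comparison with the e-BY procedure}

From now on we take, for some $\epsilon\in(0,1]$,
\begin{equation}\label{eq:nu}
\nu_r=\frac{1-\epsilon}{K}+\frac{\epsilon}{r\ell_K}.
\end{equation}

\begin{definition}\label{def:sep}
A set $S$ is \emph{separated at level $\beta$} if, for all $i\in S$ and $j\notin S$, every point of $C_i(\beta)$ has a strictly larger score than every point of $C_j(\beta)$.
\end{definition}

\begin{proposition}\label{prop:compare}
With the weights \eqref{eq:nu}, rank e-BY has the following properties for every $i\in S$.
\begin{enumerate}
\item[(a)] $\Phi_i\subseteq C_i((1-\epsilon)\delta|S|/K)$.
\item[(b)] Let $\beta_0=\epsilon\delta/(2\ell_K)$, and let $N(y)$ be the number of $j\in[K]$ for which $C_j(\beta_0)$ contains a point of score at least $y$. Every $\theta\in\Phi_i$ with score $y$ lies in $C_i\bigl(\beta_0|S|/(N(y)\vee1)\bigr)$.
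\item[(c)] If $S$ is separated at level $\delta\nu_K$, then $\Phi_i\subseteq C_i(\epsilon\delta/\ell_K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) holds because $\nu_r\ge(1-\epsilon)/K$.

For (b), write $N=N(y)$. It suffices to show $R(y)\le2(N\vee1)$, which is clear if $2N\ge K$. Otherwise we use $M_{(k)}(y)\ge1/\beta_0$ for $k>N$ to get
\[
\delta\sum_{k=N+1}^{2N+1}\nu_kM_{(k)}(y)\ge\sum_{k=N+1}^{2N+1}\frac2k>1.
\]
So no $r\ge2N+1$ satisfies the inequality in \eqref{eq:R}.

For (c), let $\theta\in\Phi_i$ have score $y$. Then $\theta\in C_i(\delta\nu_K)$, so separation gives $M_j(y)\ge1/(\delta\nu_K)$ for every $j\notin S$. No $r>|S|$ can then satisfy the inequality in \eqref{eq:R}. Therefore $\delta|S|\nu_{R(y)}\ge\delta|S|\nu_{|S|}\ge\epsilon\delta/\ell_K$.
\end{proof}

\begin{remark}
Part (b) gives a gain even without separation. Suppose that $C_j(\alpha)=(X_j-w(\alpha),X_j+w(\alpha))$, that $g_j(\theta)=\theta$, and that $S$ consists of the largest estimates $X_j$. If $i\in S$ and $y\ge X_i+w(\beta_0)$, then $N(y)\le|S|$, so $y\notin\Phi_i$. On every data set, the upper endpoints therefore need only the level $\epsilon\delta/(2\ell_K)$.
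\end{remark}

\subsection{A uniform improvement for e-values bounded from below}

The loss of $1-\epsilon$ in part (a) can be recovered when the e-values have a known lower bound.

\begin{corollary}\label{cor:floor}
Suppose that $E_j(\theta)\ge\mu$ for all $j$, all $\theta$ and all data, where $\mu\in(0,1)$ is known. Apply rank e-BY to $E_j'=(E_j-\mu)/(1-\mu)$ with $\epsilon=\mu(1-\delta)/(1-\delta\mu)$. Then $\FCR\le\delta$, and in terms of the original e-CIs,
\[
\Phi_i\subseteq C_i(\delta|S|/K)\ \text{ always},\qquad
\Phi_i\subseteq C_i(\epsilon\delta/\ell_K)\ \text{ if $S$ is separated at level $\delta\nu_K$.}
\]
\end{corollary}

\begin{proof}
The $E_j'$ are nonnegative and $\E[E_j'(\theta_j^*)]\le1$, so Theorem~\ref{thm:rank} applies. Put $\tau=K/(\delta|S|)\ge1/\delta$, and note that $1-\epsilon=(1-\mu)/(1-\delta\mu)$. If $\theta\in\Phi_i$, then Proposition~\ref{prop:compare}(a) gives $E_i'(\theta)<\tau/(1-\epsilon)$. This means $E_i(\theta)<\mu+\tau(1-\delta\mu)\le\tau$. For the last claim, at every level $\beta\le1$ the e-CI of $E_j'$ is contained in that of $E_j$, so Proposition~\ref{prop:compare}(c) applies.
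\end{proof}

Suppose, for example, that $X_j-\theta_j^*$ is $1$-sub-Gaussian. The two-sided Chernoff e-value
\begin{equation}\label{eq:chernoff}
E_j(\theta)=\tfrac12\exp\bigl(t|X_j-\theta|-t^2/2\bigr),\qquad t>0,
\end{equation}
has $\mu=e^{-t^2/2}/2$. After standardization it generates the Hoeffding e-CIs of \citet{XWR}. For fixed $t$ and $\delta$, the level of a separated set improves by a factor of order $K/(|S|\log K)$.

Averaging $\exp(t(X_j-\theta)-t^2/2)$ over $t\sim N(0,15)$ gives the e-value $\frac14\exp(15(X_j-\theta)^2/32)$, with $\mu=1/4$. For the scientist of Section~\ref{sec:intro}, e-BY then has half-width $5.82$. The intervals of Corollary~\ref{cor:floor} are never wider, and their half-width is at most $4.26$ when the ten compounds are separated.

\section{The logarithmic correction is sharp}\label{sec:sharp}

A \emph{CI reporting procedure} maps an input $(S,E_1,\dots,E_K)$, where the $E_j:\Theta_j\to[0,\infty]$ are arbitrary functions, to sets $(\Phi_i)_{i\in S}$. It has \emph{level $\delta$} if $\FCR\le\delta$ for every $\bth^*$ and every random input with $\E[E_j(\theta_j^*)]\le1$ for all $j$. This class is wider than the one in \citet{XWR}, since a procedure may use unselected coordinates and e-values below $1$.

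Take $\Theta_j=\R$ and $g_j(\theta)=\theta$. Let $\alpha_K^*$ be the supremum of all $\alpha\in[0,1]$ for which there exist $\beta\in(0,1]$ and a level $\delta$ procedure such that $\Phi_i\subseteq C_i(\alpha)$ for all $i\in S$ whenever $S$ is separated at level $\beta$. The procedure may demand as much separation as it likes, and may report $\R$ on all other inputs.

\begin{theorem}\label{thm:sharp}
For every $\delta\in(0,1)$, we have $\displaystyle\lim_{K\to\infty}\alpha_K^*\log K=\log\frac1{1-\delta}$.
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. Rank e-BY with $\epsilon=1$ attains the level $\delta/\ell_K$. At $\delta=0.05$, this is asymptotically more than $97\%$ of $\alpha_K^*$.

\section{Admissibility and the worst-case loss}\label{sec:adm}

Our results are consistent with the admissibility of e-BY, because Corollary~\ref{cor:floor} restricts the inputs and Proposition~\ref{prop:compare} gives up a factor $1-\epsilon$. We now show that parameter-dependent weights lie behind every valid procedure, and deduce that some such concession is needed.

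\begin{proposition}\label{prop:dual}
A CI reporting procedure has level $\delta$ if and only if there is a weight function $\lambda$ such that, with $\lambda_0=1-\sum_{j=1}^K\lambda_j$,
\begin{equation}\label{eq:dual}
\frac{\sum_{i\in S}\ind{\theta_i\notin\Phi_i}}{|S|\vee1}\le\delta\bigl(\lambda_0(\bth)+E^\lambda(\bth)\bigr)
\end{equation}
for every input and every $\bth$ at which all the $E_j(\theta_j)$ are finite.
\end{proposition}

This is the analog for intervals of results of \citet{Wang} and \citet{SW}. The proof in Appendix~\ref{app:dual} uses the separation argument of \citet{Clerico}.

\begin{corollary}\label{cor:rigid}
Suppose that a level $\delta$ procedure satisfies $\Phi_i\subseteq C_i(\delta|S|/K)$ for all inputs and all $i\in S$. Then $\Phi_i=C_i(\delta|S|/K)$ whenever $\inf_\theta E_j(\theta)=0$ for all $j\ne i$.
\end{corollary}

\begin{proof}
Fix $\bth$. Apply \eqref{eq:dual} to $S=\{i\}$, $E_i\equiv K/\delta$ and $E_j\equiv0$ for $j\ne i$. This gives $1\le\delta\lambda_0(\bth)+K\lambda_i(\bth)$, as in Proposition~3.4 of \citet{SW}. Averaging over $i$ forces $\lambda_0(\bth)=0$, and then $\lambda_i(\bth)=1/K$ for all $i$. For a general input with $\theta_i\notin\Phi_i$, \eqref{eq:dual} now yields $K/(\delta|S|)\le E_i(\theta_i)+\sum_{j\ne i}\inf_\theta E_j(\theta)$.
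\end{proof}

\section{Optimality on every data set}\label{sec:local}

Theorem~\ref{thm:sharp} concerns separated selections only. One would like a procedure that is close to the best possible whatever the data are, even in comparison with methods that know the selection rule. We solve this problem in the \emph{sub-Gaussian model}, which consists of all laws of $X\in\R^K$ such that
\[
X_j=\theta_j^*+Z_j,\qquad\E[e^{tZ_j}]\le e^{t^2/2}\quad\text{for all }t\in\R,\ j\in[K].
\]
The dependence is arbitrary. In this section a procedure can be any function of $(S,X)$, and need not be built from e-values.

\subsection{The local e-BY procedure}

Call $S$ \emph{extreme} for $x\in\R^K$ if each $i\in S$ satisfies $\#\{j:x_j>x_i\}<|S|$ or $\#\{j:x_j<x_i\}<|S|$. This covers selecting the largest values of $x_j$, $-x_j$ or $|x_j|$, with any data-dependent cutoff. For $\Delta\ge2$ define
\begin{equation}\label{eq:O}
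n(y)=\#\{j:|x_j-y|\le\Delta\},\qquad
O_i=\Bigl\{y\in\R:(x_i-y)^2\le\Delta^2+2\log\Bigl(1\vee\frac{n(y)}{|S|}\Bigr)\Bigr\}.
\end{equation}
The e-BY interval based on \eqref{eq:chernoff} has squared half-width at least $2\log(2/\delta)+2\log(K/|S|)$. In \eqref{eq:O}, the local count $n(y)$ takes the place of $K$. Put
\[
\eta_K(\Delta)=256\,\frac{\Delta^2}{\log\Delta}\,e^{-\Delta^2/2}\log(K+1).
\]

\begin{definition}
Fix $\epsilon\in(0,1)$ and any e-CIs $C_i$ for the model. Let $\Delta\ge2$ be the smallest number with $\eta_K(\Delta)\le\epsilon\delta$. The \emph{local e-BY procedure} reports $O_i\cap C_i((1-\epsilon)\delta|S|/K)$ if $S$ is extreme, and $C_i((1-\epsilon)\delta|S|/K)$ otherwise.
\end{definition}

\begin{theorem}\label{thm:local}
In the sub-Gaussian model, for every $\Delta\ge2$,
\[
\E\Bigl[\max_{S\text{ extreme}}\frac{\sum_{i\in S}\ind{\theta_i^*\notin O_i}}{|S|\vee1}\Bigr]\le\eta_K(\Delta).
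\]
Consequently, local e-BY has $\FCR\le\delta$ under any selection rule.
\end{theorem}

The proof is in Appendix~\ref{app:local}.

\subsection{Comparison with methods that know the selection rule}

For a permutation $\sigma$ of $[K]$, write $x_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(K)})$.

\begin{definition}
A \emph{competitor at level $\delta'$} consists of a selection rule $\sel$, with $\sel(x)$ extreme for every $x$, and intervals $\Psi_i(x)\subseteq\R$ for $i\in\sel(x)$, such that:
\begin{enumerate}
\item[(a)] they are symmetric, meaning $\sel(x_\sigma)=\sigma^{-1}(\sel(x))$ and $\Psi_i(x_\sigma)=\Psi_{\sigma(i)}(x)$;
\item[(b)] under this one selection rule, $\FCR\le\delta'$ for every law in the sub-Gaussian model.
\end{enumerate}
\end{definition}

A competitor may be tailored to a single data set and its permutations. It may also sacrifice a few of its intervals, so a comparison has to allow a fraction of exceptions.

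\begin{definition}
A procedure $\Phi$ is \emph{$\Lambda$-competitive} if, for every $\delta'$, every competitor $(\sel,\Psi)$ at level $\delta'$ and every $x\in\R^K$,
\[
\#\{i\in\sel(x):\Phi_i(\sel(x),x)\not\subseteq\Psi_i(x)\}\le\Lambda\delta'\,|\sel(x)|.
\]
\end{definition}

For instance, against any competitor at level $0.01/\Lambda$, and on any data set, at least $99\%$ of the sets reported by $\Phi$ lie inside those of the competitor. The e-BY procedure based on \eqref{eq:chernoff} is not $\Lambda$-competitive for any $\Lambda<K/(4\delta)$; see Remark~\ref{rem:eby}.

\begin{theorem}\label{thm:envelope}
For every $\Delta\ge2$, the sets $O_i$ are $12e^{\Delta^2/2}$-competitive. Hence so is local e-BY, with its value of $\Delta$.
\end{theorem}

Our last theorem determines the order of the best possible factor. Let
\[
h_K=\frac{\log K\,\log\log K}{\log\log\log K}.
\]

\begin{theorem}\label{thm:order}
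There are universal constants $c,C>0$ such that, for every $\delta\in(0,1/4]$ and all $K\ge K_0(\delta)$:
\begin{enumerate}
\item[(a)] local e-BY with $\epsilon=1/2$ is $(Ch_K/\delta)$-competitive;
\item[(b)] no procedure that has $\FCR\le\delta$ in the sub-Gaussian model under every selection rule is $(ch_K/\delta)$-competitive.
\end{enumerate}
\end{theorem}

The proofs are in Appendices~\ref{app:envelope} and~\ref{app:order}. The procedure in part (b) is not required to be symmetric or to report intervals.

\section{Conclusion}

Validity under arbitrary dependence and an unknown selection rule does not force the correction $K/|S|$ on every data set. For general e-CIs, a selection that stands apart needs a correction of order $\log K$, and no smaller order is possible. For sub-Gaussian estimates, local e-BY matches every symmetric method that knows its rule for selecting extremes, up to a factor of order $h_K$ in the FCR level, and this order is optimal.

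The constants in Section~\ref{sec:local} are large and have not been optimized, so rank e-BY is the procedure we suggest for use. Our lower bounds rely on dependent errors. They leave open what can be achieved when the errors are known to be independent or jointly Gaussian.

\appendix
\section{Proofs}\label{sec:proofs}

The proofs appear in the order of the statements.

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\paragraph{Upper bound.}
Fix $\rho\in(0,1-\delta)$. Let $s_0=0$ and $s_m=\lfloor s_{m-1}/\rho\rfloor+1$, and let $J$ be the largest $m$ with $s_m\le K$. By induction $s_m\le\sum_{k=0}^{m-1}\rho^{-k}$, so $J\ge\log K/\log(1/\rho)-O(1)$.

Set $\theta_j^*=-j$ and draw $m$ uniformly from $[J]$. Put $S=[s_m]$ and
\[
E_j(\theta_j^*)=J\,\ind{s_{m-1}<j\le s_m},\qquad E_j(\theta)=\infty\ \text{ for }\theta\ne\theta_j^*.
\]
Then $\E[E_j(\theta_j^*)]\le1$, and $S$ is separated at every level. If $\alpha\ge1/J$ and $\Phi_j\subseteq C_j(\alpha)$, every $j\in(s_{m-1},s_m]$ is miscovered. Thus $\FCP\ge1-s_{m-1}/s_m>1-\rho>\delta$ surely. This shows $\alpha_K^*\le1/J$. Now let $K\to\infty$ and then $\rho\uparrow1-\delta$.

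\paragraph{Lower bound.}
Fix $a>0$ with $1-e^{-a}<\delta$. Let $\alpha=a/\log K$ and $\beta=K^{-2}$. Report $C_i(\alpha)$ if $S$ is separated at level $\beta$, and $\R$ otherwise.

Relabel so that $\theta_1^*\ge\dots\ge\theta_K^*$, and let $I_r=\ind{\theta_r^*\notin C_r(\alpha)}$. With probability at least $1-1/K$, every $C_j(\beta)$ contains $\theta_j^*$. On that event a separated set of size $s$ equals $[s]$. Hence
\[
\FCR\le\frac1K+\E\Bigl[\max_{s\in[K]}\frac1s\sum_{r\le s}I_r\Bigr].
\]
Fix an integer $r_0$ and let $b=e^{-a}$. For $s\le r_0$, the average is at most $\sum_{r\le r_0}I_r/r$. For $s>r_0$, it is at most
\[
b\sum_{r\le K}\frac{I_r}r+\frac1s\sum_{r\le s}\Bigl(1-\frac{bs}r\Bigr)_+
\le b\sum_{r\le K}\frac{I_r}r+\int_0^1\Bigl(1-\frac bt\Bigr)_+dt+\frac1{r_0},
\]
because the integrand is nondecreasing with values in $[0,1]$. The integral equals $1-b-ab$. Since $\E[I_r]\le\alpha$,
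\[
\FCR\le\frac1K+\alpha\ell_{r_0}+b\alpha\ell_K+1-b-ab+\frac1{r_0}\ \longrightarrow\ 1-e^{-a}+\frac1{r_0}
\]
as $K\to\infty$. The limit is below $\delta$ if $r_0$ is large. So $\alpha_K^*\ge a/\log K$ for all large $K$. \qed

\subsection{Proof of Proposition~\ref{prop:dual}}\label{app:dual}

Sufficiency follows by taking expectations at $\bth^*$, where the e-values are almost surely finite.

For necessity, fix $\bth$. Each input with all $E_j(\theta_j)$ finite gives a point $(u,v)\in\R^K\times\R$, where $u_j=E_j(\theta_j)$ and $v$ is the left side of \eqref{eq:dual}. Let $\Gamma$ be the set of these points. It contains $(0,0)$, since $S$ may be empty.

A convex combination of points of $\Gamma$ is the mean of $(u,v)$ under a finitely supported random input. As the procedure has level $\delta$, the convex hull of $\Gamma$ is disjoint from the convex set $D=\{(u',v'):u_j'\le1\text{ for all }j,\ v'>\delta\}$. So there is $(a,b)\ne(0,0)$ with
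\[
bv-a\cdot u\le bv'-a\cdot u'\qquad\text{for all }(u,v)\in\Gamma,\ (u',v')\in D.
\]
Taking $(u,v)=(0,0)$ shows that the right side is nonnegative on $D$. Therefore $a_j\ge0$ for all $j$, $b\ge0$, and $b\delta-\sum_ja_j\ge0$. In particular $b>0$, and we rescale to $b=1$. Then $v\le\delta-\sum_ja_j+a\cdot u$ on $\Gamma$. This is \eqref{eq:dual} with $\lambda_j(\bth)=a_j/\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:local}}\label{app:local}

The last claim follows by adding the displayed bound to the FCR of e-BY at level $(1-\epsilon)\delta$. We prove the displayed bound.

Write $p=e^{-\Delta^2/2}$, $L=\log(K+1)$ and $Q=\Delta^2/\log\Delta$. The set $O_i$ depends on $S$ only through $s=|S|$. Call $i$ an \emph{$s$-error} if $\#\{j:X_j>X_i\}<s$ and $\theta_i^*\notin O_i$. Let $V$ be the maximum over $s\in[K]$ of the number of $s$-errors divided by $s$. By the symmetry $X\mapsto-X$, it suffices to prove $\E[V]\le128\,pQL$.

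\paragraph{Step 1: cells.}
For $k\in\mathbb Z$, let cell $k$ consist of the indices $j$ with $\theta_j^*\in[k/\Delta,(k+1)/\Delta)$. Let $c_k$ be its size and $T_k=\sum_{l\ge k}c_l$. For integers $m\ge0$ put
\[
\gamma_m=m\Delta+m^2/2,\qquad B_m=\lceil\Delta(2\Delta+m+1)\rceil+1.
\]
Since $\Delta\ge2$, we have $B_m\le\Delta(3\Delta+m)$, and so
\begin{equation}\label{eq:B}
B_0\le3\Delta^2,\qquad mB_m\le3\Delta\gamma_m.
\end{equation}
Define the nonrandom numbers
\[
a_{k,m}=\min\Bigl(1,\frac{c_ke^{-\gamma_m}}{1+T_{k+B_m}}\Bigr),\qquad A=\sum_{k\in\mathbb Z}\sum_{m\ge0}a_{k,m}.
\]
Call cell $k$ \emph{heavy} if $a_{k,m}=1$ for some $m$. There are at most $A$ heavy cells, and they are nonempty.

\paragraph{Step 2: two exceptional events.}
Call $j$ \emph{wild} if $|Z_j|>\Delta-1/\Delta$. By the Chernoff bound, this has probability at most $2e\,p$. Relabel so that $\theta_1^*\ge\dots\ge\theta_K^*$.

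Let $F_1$ be the event that, for some $r\in[K]$, at least half of the indices in $[r]$ are wild. On $F_1$ we have $\sum_j\ind{j\text{ wild}}/j\ge1/2$. Let $F_2$ be the event that at least half of the indices in some heavy cell are wild. Markov's inequality gives
\begin{equation}\label{eq:F}
\Pb(F_1)\le4e\,p\,\ell_K,\qquad\Pb(F_2)\le4e\,pA.
\end{equation}

\paragraph{Step 3: the cost of one error.}
Suppose that neither event occurs, and let $i$ be an $s$-error in cell $k$. Then $|Z_i|>\Delta$, so $\Delta+m<|Z_i|\le\Delta+m+1$ for a unique $m\ge0$. We claim that
\begin{equation}\label{eq:one}
\frac1s\le2p\,e^{Z_i^2/2}\,\frac{a_{k,m}}{c_k}.
\end{equation}

If $a_{k,m}=1$, the cell is heavy, so more than half of its members are not wild. Each such $j$ has $|X_j-\theta_i^*|\le\Delta$. Hence $n(\theta_i^*)>c_k/2$. Since $\theta_i^*\notin O_i$, we get $p\,e^{Z_i^2/2}>n(\theta_i^*)/s>c_k/(2s)$, which proves \eqref{eq:one}.

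Now let $a_{k,m}<1$. The set $\{j:\theta_j^*\ge X_i+\Delta\}$ equals $[r]$ for some $r\ge0$. At least $r/2$ of its members are not wild, and these satisfy $X_j>X_i$. Thus $r/2\le s-1$. Moreover
\[
X_i+\Delta<(k+1)/\Delta+2\Delta+m+1\le(k+B_m)/\Delta,
\]
so $1+T_{k+B_m}\le1+r\le2s$. It follows that $1/s\le2e^{\gamma_m}a_{k,m}/c_k$. Finally $e^{\gamma_m}\le p\,e^{Z_i^2/2}$, because $|Z_i|>\Delta+m$. This proves \eqref{eq:one}.

With $t=\Delta+m+1/2$, the event $\Delta+m<|Z_i|\le\Delta+m+1$ implies $Z_i^2/2\le t|Z_i|-t^2/2+1/8$. Since \eqref{eq:chernoff} is an e-value,
\[
\E\bigl[e^{Z_i^2/2}\ind{\Delta+m<|Z_i|\le\Delta+m+1}\bigr]\le2e^{1/8}.
\]
The right side of \eqref{eq:one} does not involve $s$. We sum it over $i$ and $m$, and use $V\le1$ on $F_1\cup F_2$. (At most $s$ indices can be $s$-errors when the $X_j$ are distinct. In case of ties we replace $V$ by $V\wedge1$, which still bounds the corresponding part of the FCP.) With \eqref{eq:F}, this gives
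\begin{equation}\label{eq:V}
\E[V]\le p\bigl(4e\,\ell_K+(4e+4e^{1/8})A\bigr).
\end{equation}

\paragraph{Step 4: a bound on $A$.}
Let $u_k=\log(1+T_k)$, which decreases from $L$ to $0$. Put $v_{k,m}=u_k-u_{k+B_m}$ and $d_k=c_k/(1+T_k)$. Then
\[
a_{k,m}=\min\bigl(1,d_ke^{v_{k,m}-\gamma_m}\bigr),\qquad\sum_kd_k\le\sum_k(u_k-u_{k+1})=L,\qquad\sum_kv_{k,0}=B_0L.
\]
Distinguishing whether $v_{k,0}\ge\log\Delta$ gives $a_{k,0}\le v_{k,0}/\log\Delta+\Delta d_k$. By \eqref{eq:B}, we obtain $\sum_ka_{k,0}\le(3Q+\Delta)L$.

For $m\ge1$ we use
\[
a_{k,m}\le\ind{v_{k,m}\ge\gamma_m/2}+e^{-\gamma_m/2}d_k.
\]
As $\gamma_m/2\ge m$, the second terms sum to at most $L$.

We count the indicators by a Vitali covering argument. Only finitely many are nonzero, since $v_{k,m}\le L$ and only finitely many cells are nonempty. For each $k$ with a nonzero indicator, let $m_k$ be the largest such $m$, and let $J_k=\{k,\dots,k+B_{m_k}-1\}$. Go through these sets in decreasing order of $m_k$, keeping each one that is disjoint from those already kept. Every $J_k$ meets a kept $J_l$ with $m_l\ge m_k$, and then $|k-l|<B_{m_l}$. By \eqref{eq:B}, the number of nonzero indicators is at most
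\[
\sum_km_k\le\sum_{l\text{ kept}}2B_{m_l}m_l\le6\Delta\sum_{l\text{ kept}}\gamma_{m_l}\le12\Delta\sum_{l\text{ kept}}v_{l,m_l}\le12\Delta L.
\]
The last step holds because $v_{l,m_l}=\sum_{k\in J_l}(u_k-u_{k+1})$ and the kept sets are disjoint.

Since $Q\ge e\Delta\ge2e$, we conclude that $A\le(3Q+13\Delta+1)L\le8QL$. Also $\ell_K\le2L\le QL/e$. Substituting in \eqref{eq:V} gives $\E[V]\le(4+32e+32e^{1/8})\,pQL\le128\,pQL$. \qed

\subsection{Proof of Theorem~\ref{thm:envelope}}\label{app:envelope}

We first give a way to construct laws in the model.

\begin{lemma}\label{lem:subg}
If $Z$ has a symmetric distribution and $\E[e^{Z^2/2}\ind{Z\ne0}]\le1$, then $\E[e^{tZ}]\le e^{t^2/2}$ for all $t$.
\end{lemma}

\begin{proof}
For $m\ge1$, maximizing $z^{2m}e^{-z^2/2}$ gives $z^{2m}\le(2m/e)^me^{z^2/2}\ind{z\ne0}$. By concavity, $\log(2j-1)\ge\frac12\int_{2j-2}^{2j}\log u\,du$. Summing over $j\le m$ gives $(2m/e)^m\le(2m-1)!!$. So the even moments of $Z$ are at most those of a standard normal variable. Now expand $\E[e^{tZ}]=\E[\cosh(tZ)]$ in a power series.
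\end{proof}

Fix a competitor at level $\delta'$ and a point $x$ with $S=\sel(x)$ of size $s\ge1$. Write $p=e^{-\Delta^2/2}$. We show that, for any choice of points $y_i\in O_i$,
\begin{equation}\label{eq:miss}
\#\{i\in S:y_i\notin\Psi_i(x)\}\le6\delta's/p.
\end{equation}
This is enough. Each $O_i$ is nonempty and compact, because $n$ is upper semicontinuous and bounded. We can therefore apply \eqref{eq:miss} once to the minima and once to the maxima of the sets $O_i$. An interval that contains both points contains $O_i$.

Let $m_i=1\vee\lfloor n(y_i)/s\rfloor$. We construct disjoint groups $G_i$ for $i\in S$. The group $G_i$ consists of $i$ and of $m_i-1$ indices $j\notin S$ with $|x_j-y_i|\le\Delta$. Treat the indices $i$ in increasing order of $m_i$. There is nothing to choose if $m_i=1$. If $m_i\ge2$, at least $sm_i$ indices satisfy $|x_j-y_i|\le\Delta$. At most $s+(s-1)(m_i-1)$ of them lie in $S$ or in an earlier group, which leaves at least $m_i-1$.

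Since $y_i\in O_i$, we have $e^{(x_i-y_i)^2/2}\le2m_i/p$. Consequently
\begin{equation}\label{eq:group}
\frac1{m_i}\sum_{j\in G_i}e^{(x_j-y_i)^2/2}\le\frac3p.
\end{equation}
Set $\theta_j^*=y_i$ for $j\in G_i$, and $\theta_j^*=x_j$ outside the groups. Let $\sigma$ permute each group uniformly at random and fix the other indices. Independently, let $\xi$ equal $1$ and $-1$ with probability $p/6$ each, and $0$ otherwise. Define
\[
X=\bth^*+\xi\,(x_\sigma-\bth^*).
\]
By \eqref{eq:group} and Lemma~\ref{lem:subg}, this law belongs to the sub-Gaussian model. When $\xi=1$ we observe $x_\sigma$. The competitor is symmetric and $\bth^*_\sigma=\bth^*$, so its FCP is then $\#\{i\in S:y_i\notin\Psi_i(x)\}/s$. Its FCR is at most $\delta'$, which gives \eqref{eq:miss}. \qed

\subsection{Proof of Theorem~\ref{thm:order}}\label{app:order}

\paragraph{Part (a).}
Since $\eta_K(2)>1$, the value of $\Delta$ used by local e-BY solves $\eta_K(\Delta)=\delta/2$. That is,
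\[
e^{\Delta^2/2}=\frac{512}\delta\,\frac{\Delta^2}{\log\Delta}\,\log(K+1).
\]
As $K\to\infty$ with $\delta$ fixed, this gives $\Delta^2\sim2\log\log K$ and $\log\Delta\sim\frac12\log\log\log K$. Hence $e^{\Delta^2/2}\sim2048\,h_K/\delta$, and Theorem~\ref{thm:envelope} applies.

\paragraph{Part (b).}
We need competitors that take advantage of a gap in the data. Fix $y\in\R$, $\Delta>0$ and $b>0$, and let $\sel(x)=\{j:x_j>y+\Delta\}$. Say that $x$ has a \emph{gap at $y$} if no coordinate lies in $(y-\Delta,y+\Delta)$ and
\begin{equation}\label{eq:gap}
\sum_{j:\,x_j\le y-\Delta}e^{\Delta(x_j-y+\Delta)}\le b\,|\sel(x)|.
\end{equation}

\begin{lemma}\label{lem:gap}
Let $\Psi_i(x)=(y,\infty)$ if $x$ has a gap at $y$, and $\Psi_i(x)=\R$ otherwise. Then $(\sel,\Psi)$ is a competitor at level $2(1+b)e^{-\Delta^2/2}$.
\end{lemma}

\begin{proof}
The pair is symmetric and $\sel(x)$ is extreme. Only indices in $U=\{j:\theta_j^*\le y\}$ can be miscovered, so assume $U\ne\emptyset$. For $j\in U$ let $w_j=e^{\Delta(\theta_j^*-y)}$ and $Y_j=e^{\Delta|Z_j|-\Delta^2}$. Put $W=\sum_{j\in U}w_j$ and $H=\sum_{j\in U}w_jY_j$. Then $\E[H]\le2e^{-\Delta^2/2}W$.

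Suppose that $X$ has a gap at $y$ and $s=|\sel(X)|\ge1$; otherwise $\FCP=0$. A miscovered index $j$ has $Z_j\ge\Delta+y-\theta_j^*$, so $w_jY_j\ge1$. Hence $s\cdot\FCP\le H$.

If $j\in U$ has $Y_j<1$, then $|Z_j|<\Delta$. Thus $X_j<y+\Delta$, and the gap forces $X_j\le y-\Delta$. Also $w_j\le e^{\Delta(X_j-y+\Delta)}$. By \eqref{eq:gap}, these indices have total weight at most $bs$, so $W\le H+bs$. Therefore
\[
W\cdot\FCP\le H+bs\cdot\FCP\le(1+b)H.
\]
Take expectations and divide by $W$.
\end{proof}

\begin{remark}\label{rem:eby}
Take $b=1$ and $\Delta^2=2\log(K/\delta)$, so that this competitor has level $4\delta/K$. Let $x_1$ be slightly above $y+\Delta$, with all other coordinates far below $y$. The e-BY interval based on \eqref{eq:chernoff} contains $y$, and the competitor's interval does not. So e-BY can be $\Lambda$-competitive only if $\Lambda\ge K/(4\delta)$.
\end{remark}

We now build one law under which gaps can appear at about $h_K$ different places. Put
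\[
J=\lfloor h_K\rfloor,\qquad q=\frac{2\delta}J,\qquad e^{-\Delta^2/2}=17q,\qquad\kappa=\frac{2\log\Delta}{\Delta^2},
\]
where the third equation defines $\Delta>0$. As $K\to\infty$, we have $\Delta^2\sim2\log\log K$ and $\kappa J\sim\frac12\log K$. We may thus assume that $\log\Delta\ge6$, $\kappa\le1/4$ and $2Je^{\kappa J}\le K$.

\emph{The parameters.} Form disjoint blocks of indices, numbered $k=1,\dots,J$, with sizes $n_k=\lceil e^{\kappa k}\rceil\le2e^{\kappa k}$. On block $k$ set $\theta_j^*=y_k:=-k/\Delta$. On the leftover indices set $\theta_j^*=y_J-\Delta-K$.

\emph{The errors.} For $k\in[J]$ define $z^{(k)}\in\R^K$ by
\[
z_j^{(k)}=\begin{cases}
\Delta+1/\Delta&\text{on block }k,\\
(\Delta-d/\Delta)_+&\text{on block }k-d,\ d\ge1,\\
-(\Delta-d/(2\Delta))_+&\text{on block }k+d,\ d\ge1,\\
0&\text{on the leftover indices.}
\end{cases}
\]
Let $Z$ equal each of the $2J$ vectors $\pm z^{(k)}$ with probability $q$, and $0$ with the remaining probability $1-4\delta\ge0$. We have $(\Delta-a)^2\le\Delta^2-a\Delta$ for $0\le a\le\Delta$. So for every $j$,
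\[
\E\bigl[e^{Z_j^2/2}\ind{Z_j\ne0}\bigr]\le2q\,e^{\Delta^2/2}\Bigl(e^{9/8}+\sum_{d\ge1}e^{-d/2}+\sum_{d\ge1}e^{-d/4}\Bigr)\le17q\,e^{\Delta^2/2}=1.
\]
By Lemma~\ref{lem:subg}, the law of $X=\bth^*+Z$ belongs to the sub-Gaussian model.

\emph{The gaps.} Let $x^{(k)}=\bth^*+z^{(k)}$. The difference $x_j^{(k)}-y_k$ equals $\Delta+1/\Delta$ on block $k$ and $\Delta\vee(d/\Delta)$ on block $k-d$. It is at most $-\Delta-d/(2\Delta)$ on block $k+d$, and at most $-\Delta-K$ on the leftover indices. In particular, no coordinate lies in $(y_k-\Delta,y_k+\Delta)$.

The set $S_k=\{j:x_j^{(k)}>y_k+\Delta\}$ consists of block $k$ and the blocks $k-d$ with $d>\Delta^2$. The latter have total size at most
\[
\frac{2n_ke^{-\kappa\Delta^2}}{1-e^{-\kappa}}\le\frac{4n_k}{\kappa\Delta^2}=\frac{2n_k}{\log\Delta}\le\frac{n_k}3.
\]
So block $k$ makes up at least three quarters of $S_k$. At $y=y_k$, the sum in \eqref{eq:gap} is at most
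\[
\sum_{d\ge1}2n_ke^{\kappa d}e^{-d/2}+Ke^{-\Delta K}\le8n_k+1\le9|S_k|.
\]
Thus $x^{(k)}$ has a gap at $y_k$ with $b=9$. By Lemma~\ref{lem:gap}, for each $k$ there is a competitor at level $\delta'=20e^{-\Delta^2/2}=680\,\delta/J$ which, at $x^{(k)}$, selects $S_k$ and reports $(y_k,\infty)$.

\emph{The contradiction.} Suppose that $\Phi$ is $\Lambda$-competitive with $\Lambda\delta'<1/4$. Then $\Phi_i(S_k,x^{(k)})\subseteq(y_k,\infty)$ for more than three quarters of the indices in $S_k$. Hence more than half of the indices in $S_k$ both lie in block $k$ and are miscovered. The points $x^{(k)}$ are distinct, so there is a selection rule that picks $S_k$ at $x^{(k)}$ for every $k$. Under this rule, $\FCR>Jq/2=\delta$. A procedure with $\FCR\le\delta$ under every selection rule must therefore have
\[
\Lambda\ge\frac1{4\delta'}=\frac{\lfloor h_K\rfloor}{2720\,\delta}.
\]
This proves part (b). \qed

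\end{document}
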